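\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\rr}{\mathbf r}
\newcommand{\tu}{\mathbf t}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}

\title[Metastability for the Gibbs sampler]{Eyring--Kramers law and metastability for the Gibbs sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
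We study the Gibbs sampler of a measure $\e^{-V/h}\D x$ on $\R^d$ with a non convex potential, for random, systematic and more general scans, as the temperature $h$ tends to $0$.
For a generic potential we find an equivalent of every exponentially small eigenvalue, and we reduce the dynamics on all long time scales to an explicit finite Markov chain.
Transitions occur through three distinct mechanisms, and the prefactor attached to a saddle point is the Lyapunov exponent of a product of random matrices.
The proof adapts the superpositions of gaussian quasimodes introduced by Normand for the linear relaxation Boltzmann equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The object of this paper is the Gibbs sampler, or heat bath dynamics, of the measure
$$\mu_h=\e^{-V(x)/h}\,\D x\qquad\text{on}\qquad \R^d=\R^{d_1}\times\dots\times\R^{d_n},\quad n\geq2,$$
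when the temperature $h$ is small.
We write $x=(x_i,x_{-i})$ to single out the $i$-th block, and $\partial_i$ for the gradient in $x_i$.
An update of this block replaces $x_i$ by a sample of its conditional law. It acts on functions by
$$\Pi_if(x)=\frac{\int f(y,x_{-i})\,\e^{-V(y,x_{-i})/h}\,\D y}{\int \e^{-V(y,x_{-i})/h}\,\D y},$$
which is an orthogonal projection of $\mathcal H=L^2(\mu_h)$.
For a word $w=i_1\dots i_k$ in the letters $1,\dots,n$, put $\Pi_w=\Pi_{i_1}\cdots\Pi_{i_k}$.
A \emph{scan} is a finitely supported probability $\mathsf p$ on words such that every letter occurs in some word of its support.
The transition operator of the sampler and the operator that we study are
\begin{equation}\label{Ph}
T_h=\sum_w\mathsf p(w)\,\Pi_w\qquad\text{and}\qquad P_h=1-T_h.
\end{equation}
The main examples are the \emph{random scan} $T_h=\sum_ip_i\Pi_i$, the \emph{systematic scan} $T_h=\Pi_1\cdots\Pi_n$, which is not self-adjoint in general, and the scan in a uniformly random order.
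When $V$ has several wells, the convergence of the sampler is governed by the exponentially small eigenvalues of $P_h$. The problem is to compute them.

The Gibbs sampler was popularized by Geman and Geman \cite{GG}, with low temperatures in view, and it is now a basic tool of statistics and computational physics.
Its exact rate of convergence is known for gaussian targets \cite{Am,RS} and for some conjugate families \cite{DKS}, and sharp bounds are known for log-concave targets \cite{ALZ}.
Beyond log-concavity, geometric ergodicity is proved in \cite{HwSh} and mixing bounds under isoperimetric assumptions in \cite{GDK}. Different scans are compared in \cite{GM}, up to factors polynomial in $n$.
On finite state spaces the low temperature limit is classical \cite{HS,CC,BEGK}.
In continuous space, equivalents of the small eigenvalues, called Eyring--Kramers laws, were obtained for reversible diffusions in \cite{BGK,HKN,Mi} and for non reversible or degenerate ones in \cite{LM,BLM}; see \cite{LRS,WZ} for recent results on transition times.
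They are also known for a random walk with steps of size $h$ \cite{BHM}, for one dimensional piecewise deterministic samplers \cite{LMN} and for the linear relaxation Boltzmann equation \cite{No}.
To our knowledge, for the Gibbs sampler of a general non convex potential neither the prefactors nor the exponential rates had been determined.

Two obstacles separate \eqref{Ph} from these works.
First, an update can move a block over a distance of order one. A local minimum of $V$ therefore need not be metastable, and a transition need not go through a saddle point. We will show that there are exactly three kinds of transition states.
Second, near a saddle point each $\Pi_i$ acts at the critical scale $\sqrt h$. It changes the linear form in the phase of the gaussian quasimodes of \cite{LM,BLM}, and for the random scan no choice of this form gives an accurate quasimode.

Normand \cite{No} met the second obstacle for the relaxation operator, which is also built on a projection.
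His idea is to find a family of gaussian quasimodes which is stable under the operator, to superpose its members, and to solve an equation for the weights, up to a truncation that is removed after the limit $h\to0$.
We follow this plan. In \cite{No} the linear forms run over a curve and the weights solve an ODE.
Here they run over a hyperbolic space, on which the updates act as projections, and the weights have to be almost stationary for a random walk on this space.
This is how a Lyapunov exponent enters the Eyring--Kramers law.

\subsection{Setting and main results}
We denote by $\mathcal V_x$ the Hessian of $V$ at $x$ and by $\mathcal V_x^{ii}$ its $i$-th diagonal block.

\begin{hypo}\label{H1}
The potential $V$ is a smooth Morse function with bounded Hessian, and $V(x)\geq|x|/C$ and $|\nabla V(x)|\geq 1/C$ for $|x|\geq C$.
\end{hypo}

A \emph{fibre} of direction $i$ is a set $\{x\,;\,x_{-i}=z\}$. A minimum of $V$ on a fibre always means a global one.
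We write $j\sim i$ if $j\neq i$ and $\partial_i\partial_jV\not\equiv0$.

\begin{defi}
A \emph{trap} is a local minimum of $V$ which minimizes $V$ on each of the $n$ fibres through it. We denote by $\mathtt U$ the set of traps and put $n_0=\#\mathtt U$.
The \emph{cells of level $\sigma$} are the classes of the equivalence relation on $\{V<\sigma\}$ generated by ``$x$ and $y$ lie in a common fibre''.
\end{defi}

Cells are open, so they are unions of connected components of $\{V<\sigma\}$.
Hence $V$ attains its minimum on each cell $E$, necessarily at a trap. We choose such a trap and call it $\m(E)$.
We assume $n_0\geq2$ throughout.

\begin{defi}\label{gates}
A \emph{gate} of level $\sigma$ is one of the following objects.
\begin{enumerate}[label=\textbullet]
\item A \emph{pass} is a point $\s\in\overline{E_+}\cap\overline{E_-}$, where $E_+\neq E_-$ are cells of level $\sigma$. Its traps are $\m_\pm=\m(E_\pm)$.
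\item A \emph{tunnel} $\tu$ of direction $i$ is an unordered pair of distinct points $x^\pm\in\overline{E_\pm}$, its \emph{ends}, lying in one fibre of direction $i$. Here again $E_+\neq E_-$ are cells of level $\sigma$, and the traps of $\tu$ are $\m_\pm=\m(E_\pm)$. We put $I(\tu)=\{i\}\cup\{j\,;\,j\sim i\}$.
\item A \emph{relay} is a local minimum $\rr$ of $V$ with $V(\rr)=\sigma$ which is not a trap. Let $I(\rr)\neq\emptyset$ be the set of those $i$ for which the fibre of direction $i$ through $\rr$ meets a cell $E_i$ of level $\sigma$. The traps of $\rr$ are the $\m_i=\m(E_i)$, $i\in I(\rr)$. They need not be distinct.
\end{enumerate}
\end{defi}

We check in Section \ref{label} that a pass is a critical point of index one which minimizes $V$ on all its fibres, and that the ends of a tunnel minimize $V$ on their common fibre.
The next assumption plays for gates the role of the Morse condition.

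\begin{hypo}\label{H2}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item If a critical point of $V$ minimizes $V$ on a fibre, it is the only minimum on this fibre, and it is non degenerate there.
\item The ends $x^\pm$ of a tunnel of direction $i$ are the only minima of $V$ on their common fibre, and they are non degenerate there. If $j\sim i$, then $\partial_jV(x^\pm)\neq0$. For the other $j\neq i$, each end is the only minimum of $V$ on its fibre of direction $j$.
\item For every tunnel, the form $\mathcal B$ defined below is non degenerate.
\end{enumerate}
\end{hypo}

To define $\mathcal B$, let $z_0=x^\pm_{-i}$. For $z$ close to $z_0$, let $a^\pm(z)$ be the value of $V(\cdot,z)$ at its local minimum near $x_i^\pm$.
By Lemma \ref{tunnel}, the vector $\nu=\nabla(a^+-a^-)(z_0)$ is not zero, and there is a unique $\alpha\in(0,1)$ such that $z_0$ is a critical point of $\bar a=\alpha a^++(1-\alpha)a^-$.
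Then $\mathcal B$ is the restriction to $\nu^\perp$ of the Hessian of $\bar a$ at $z_0$, with $\det\mathcal B=1$ if $\nu^\perp=\{0\}$.

A critical point solves $d$ equations in $d$ unknowns, a tunnel solves $2d$ equations in $2d$ unknowns, and each degeneracy excluded above adds more equations than unknowns. Hypothesis \ref{H2} is thus generic, by the multijet transversality theorem.
It allows several traps or gates to have the same height, as they do for symmetric targets.

We now introduce the quantities appearing in the result. The \emph{weight} of a critical point $x$, and that of a tunnel $\tu$ of level $\sigma$ and direction $i$, are
\begin{equation}\label{kappa}
\begin{aligned}
\kappa_x&=(2\pi h)^{d/2}\,|\det\mathcal V_x|^{-1/2}\,\e^{-V(x)/h},\\
\kappa_\tu&=\frac{(2\pi h)^{(d+1)/2}\;\e^{-\sigma/h}}{2\sin(\pi\alpha)\,|\nu|\,\big[\det\mathcal B\;(\det\mathcal V^{ii}_{x^+})^{\alpha}(\det\mathcal V^{ii}_{x^-})^{1-\alpha}\big]^{1/2}}.
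\end{aligned}
\end{equation}
The scan enters through two families of constants. Let $W_N$ be the concatenation of $N$ independent words of law $\mathsf p$.
For a pass $\s$, let $R_i$ be the $d\times d$ matrix whose $i$-th diagonal block is $(\mathcal V_\s^{ii})^{-1}$ and whose other blocks vanish. Put
\begin{equation}\label{Lyap}
G_i=1-R_i\mathcal V_\s,\qquad G_{i_1\dots i_k}=G_{i_k}\cdots G_{i_1},\qquad \Lambda_\s=\lim_{N\to\infty}\frac1N\,\E\ln\|G_{W_N}\|.
\end{equation}
Thus $\Lambda_\s$ is the top Lyapunov exponent of the block Gauss--Seidel iteration for $\mathcal V_\s$, performed in the order given by the scan. It is positive by Lemma \ref{cone}.
Next, for a set $I$ of letters and $i\neq j$ in $I$, erase from $W_N$ the letters outside $I$ and put
$$\tau^I_{ij}=\lim_{N\to\infty}\frac1N\,\E\big[\text{number of times $i$ is immediately followed by $j$}\big].$$
The two limits exist by subadditivity and superadditivity respectively.
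For the random scan, $\tau^I_{ij}=p_ip_j/\sum_{l\in I}p_l$.
For the systematic scan, $\tau^I_{ij}$ is $1$ if $j$ follows $i$ in the cyclic order of $I$ and $0$ otherwise, and $\e^{\Lambda_\s}$ is the spectral radius of $G_n\cdots G_1$.

Each gate $g$ carries fluxes $c_g(\m,\m')$ between distinct traps. They vanish except for the following ones:
\begin{equation}\label{flux}
\begin{aligned}
c_\s(\m_\pm,\m_\mp)&=\frac{\Lambda_\s}{2\pi}\,\kappa_\s&&\text{for a pass},\\
c_\tu(\m_\pm,\m_\mp)&=\kappa_\tu\sum_{j\sim i}\tau^{I(\tu)}_{ij}&&\text{for a tunnel of direction }i,\\
c_\rr(\m,\m')&=\kappa_\rr\sum_{i,j\,;\;\m_i=\m,\;\m_j=\m'}\tau^{I(\rr)}_{ij}&&\text{for a relay}.
\end{aligned}
\end{equation}
There are finitely many gates (Lemma \ref{tunnel}), and we define the $n_0\times n_0$ matrix $L_h$ by
\begin{equation}\label{Lh}
(L_hu)(\m)=\frac1{\kappa_\m}\sum_g\sum_{\m'\neq\m}c_g(\m,\m')\big(u(\m)-u(\m')\big),\qquad u\in\C^{\mathtt U}.
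\end{equation}

Our first result counts the small eigenvalues.

\begin{thm}\label{rough}
Under Hypotheses \ref{H1} and \ref{H2}, for any scan there is $c>0$ such that, for $h$ small, the spectrum of $P_h$ in $\{|1-z|\geq1-c\}$ consists of exactly $n_0$ eigenvalues, counted with algebraic multiplicity. They are $O(\e^{-c/h})$.
\end{thm}

The second one, which is the main result, computes them.

\begin{thm}\label{main}
Under the same assumptions, these eigenvalues $\lambda_j(h)$ and the eigenvalues $\lambda_j(L_h)$ of \eqref{Lh} can be numbered so that, as $h\to0$,
$$\lambda_j(h)=\lambda_j(L_h)\big(1+o(1)\big),\qquad 1\leq j\leq n_0.$$
\end{thm}

When the heights do not coincide, this takes the usual form of an Eyring--Kramers law.
For distinct traps, let $\bs(\m,\m')$ be the infimum of the levels at which $\m$ and $\m'$ lie in the same cell.

\begin{cor}\label{EK}
Assume in addition that $V$ is injective on $\mathtt U$. For each trap $\m$ other than the global minimum, put
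$$\bs(\m)=\min\{\bs(\m,\m')\,;\,V(\m')<V(\m)\},\qquad S(\m)=\bs(\m)-V(\m),$$
and assume that the levels $\bs(\m)$ are distinct. Then the non zero small eigenvalues of $P_h$ satisfy
$$\lambda(\m,h)\sim\frac1{\kappa_\m}\sum_{g\text{ of level }\bs(\m)}\ \sum_{\m'\neq\m}c_g(\m,\m')\sim\varrho(\m)\,h^{\beta(\m)}\,\e^{-S(\m)/h},$$
where $\varrho(\m)>0$, and $\beta(\m)$ is $1/2$ if only tunnels contribute to the sum and $0$ otherwise.
If the only contribution comes from one pass $\s$, then
$$\lambda(\m,h)\sim\frac{\Lambda_\s}{2\pi}\bigg(\frac{\det\mathcal V_\m}{|\det\mathcal V_\s|}\bigg)^{1/2}\e^{-(V(\s)-V(\m))/h}.$$
\end{cor}

We also describe the long time behavior. Lemma \ref{partition} provides a partition $(D_\m)_{\m\in\mathtt U}$ of $\R^d$, independent of $h$, in which $D_\m$ is a neighborhood of $\m$. We equip $\C^{\mathtt U}$ with the norm $|u|^2=\sum\kappa_\m|u(\m)|^2$ and define $J:\C^{\mathtt U}\to\mathcal H$ by $Ju=\sum u(\m)\1_{D_\m}$.

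\begin{cor}\label{meta}
Under the assumptions of Theorem \ref{main}, uniformly in $t\in\N$ as $h\to0$,
$$\big\|T_h^t-J(1-L_h)^tJ^*\big\|\leq C\e^{-ct}+o(1).$$
\end{cor}

So on every diverging time scale the sampler moves between the sets $D_\m$ like the Markov chain with transition matrix $1-L_h$.
The scan affects the constants in \eqref{flux}, but not the exponential rates or the powers of $h$.
For instance, for the same number of updates, a systematic scan in any order crosses a tunnel of direction $i$ faster than the uniform random scan by the factor $1+1/\#\{j\,;\,j\sim i\}$.

Two examples show that all three kinds of gates occur. Let $U$ be smooth and even, equal to $(x^2-1)^2/4$ on $[-2,2]$, with $1\leq U''\leq C$ elsewhere.
The systematic scan for $V=U(x_1)+(x_1-x_2)^2/2\eta$ is the proximal sampler of \cite{LST} with step $\eta$.
It has the two traps $\pm(1,1)$ and one gate. This is the pass $0$ if $\eta<1$, and the tunnel with ends $(\pm\sqrt{1-1/\eta},0)$ if $\eta>1$. The non zero small eigenvalue is equivalent to
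$$\frac{\sqrt2}{\pi}\,|\ln(1-\eta)|\;\e^{-\frac1{4h}}\quad\text{if }\eta<1,\qquad\quad \sqrt{\frac{\pi h}2}\,\frac{\eta^{3/2}}{\eta-1}\;\e^{-\frac{2\eta-1}{4\eta^2h}}\quad\text{if }\eta>1.$$
Next take $V=U(x_1)+U(x_2)+U(x_3)+\epsilon Y(x)$ with $\epsilon>0$ small. Here $Y\in\mathcal C_c^\infty$ is constant near each point of $\{-1,0,1\}^3$, with value $1,0,2,3$ according as $0,1,2,3$ coordinates of this point equal $1$.
There are three traps, joined by the relay $(-1,-1,-1)$. For the systematic scan the non zero small eigenvalues are equivalent to $(1-\e^{\pm2\mathrm i\pi/3})\e^{-\epsilon/h}$, so they are not real.

\section{Preliminaries}

Hypotheses \ref{H1} and \ref{H2} are in force from now on. If a point $x$ does not minimize $V$ on its fibre of direction $i$, and $B$ is a small enough neighborhood of $x$, then the conditional probability of $B$ given $x_{-i}$ is uniformly exponentially small. Hence, in operator norm,
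\begin{equation}\label{offmin}
\|\1_B\,\Pi_i\|=\|\Pi_i\,\1_B\|=O(\e^{-c/h}).
\end{equation}

\subsection{A single gaussian cut-off}\label{model}
We start with the quadratic model at a pass $\s$. The matrix $H=\mathcal V_\s$ has exactly one negative eigenvalue, and its diagonal blocks are positive definite by Hypothesis \ref{H2} a). Consider the infinite measure
$$\gamma=(2\pi)^{-d/2}|\det H|^{1/2}\,\e^{-Hy\cdot y/2}\,\D y.$$
Its fibres have finite mass. The corresponding orthogonal projections of $L^2(\gamma)$ are $\Pi_i^0\phi(y)=\E\,\phi(G_iy+Z_i)$, where $Z_i$ is a centered gaussian vector with covariance $R_i$. For $H>0$ this link with the Gauss--Seidel method is classical \cite{Am,RS}.

The form $[\ell,\ell']=-H^{-1}\ell\cdot\ell'$ is Lorentzian. Let $\ell_\s$ be the eigenvector of $H$ for the negative eigenvalue which points towards $E_+$ and satisfies $[\ell_\s,\ell_\s]=1$. Let $\mathbb H_\s$ be the sheet of $\{[\ell,\ell]=1\}$ containing it.
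For $\ell\in\mathbb H_\s$, the matrix $H+2\ell\ell^t$ has at least $d-1$ positive eigenvalues, and its determinant is $-\det H>0$. Therefore
\begin{equation}\label{pos}
H+2\ell\ell^t>0.
\end{equation}
The gaussian cut-off associated with $\ell$ is
$$\theta_\ell(y)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\ell\cdot y}\e^{-s^2/2}\,\D s.$$

\begin{lem}\label{action0}
The matrix $G_i^t$ is a projection, symmetric for $[\cdot,\cdot]$, and
\begin{equation}\label{grow}
[G_i^t\ell,G_i^t\ell]=[G_i^t\ell,\ell]=[\ell,\ell]+R_i\ell\cdot\ell .
\end{equation}
For $\ell\in\mathbb H_\s$, the vector $i\star\ell=(1+R_i\ell\cdot\ell)^{-1/2}G_i^t\ell$ belongs to $\mathbb H_\s$, its $i$-th block vanishes, and $\Pi^0_i\theta_\ell=\theta_{i\star\ell}$.
\end{lem}

\begin{proof}
We have $G_i^t=1-HR_i$ and $R_iHR_i=R_i$, and $H^{-1}G_i^t=H^{-1}-R_i$ is symmetric. This gives the algebraic statements; the sheet is preserved because $[i\star\ell,\ell]>0$.
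If $Z$ is a standard normal variable independent of $Z_i$, then $\Pi_i^0\theta_\ell(y)$ is the probability that $Z-\ell\cdot Z_i\leq G_i^t\ell\cdot y$. The left hand side is gaussian with variance $1+R_i\ell\cdot\ell$.
\end{proof}

The random scan thus sends $\theta_\ell$ to $\sum p_i\theta_{i\star\ell}$. This is never $\theta_\ell$: comparing gradients at $0$ would give $\sum p_i\,i\star\ell=\ell$, whereas $\sum p_i[i\star\ell,\ell]>1$ by \eqref{grow}.
On the other hand, the set of superpositions of the $\theta_\ell$ is stable, as in \cite{No}.
Its scalar products are given by the following Lorentzian analogue of Sheppard's formula for gaussian orthant probabilities, proved in Appendix \ref{integrals}.

\begin{lem}\label{cross}
For $\ell\in\mathbb H_\s$ there are $C_\ell,c_\ell>0$ such that
\begin{equation}\label{dom}
\big|\theta_\ell(y)-\1_{\ell_\s\cdot y>0}\big|^2\,\e^{-Hy\cdot y/2}\leq C_\ell\,\e^{-c_\ell|y|^2}.
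\end{equation}
Moreover, for $\ell,\ell',q,q'\in\mathbb H_\s$,
\begin{equation}\label{crossratio}
\big\langle\theta_\ell-\theta_{\ell'},\theta_q-\theta_{q'}\big\rangle_{L^2(\gamma)}=\frac1{2\pi}\ln\frac{[\ell,q']\,[\ell',q]}{[\ell,q]\,[\ell',q']}.
\end{equation}
\end{lem}

Since $[G_i^t\ell,i\star q]=[\ell,i\star q]$, a particular case is
\begin{equation}\label{step}
\big\langle\theta_\ell-\theta_{i\star\ell},\theta_q-\theta_{i\star q}\big\rangle_{L^2(\gamma)}=\frac1{2\pi}\ln\frac{[G_i^t\ell,q]}{[\ell,q]}.
\end{equation}
The next lemma connects this with \eqref{Lyap}. The positivity of a similar exponent is used in \cite{CLL} to show that randomized coordinate descent escapes saddle points.

\begin{lem}\label{cone}
One has $\frac1N\,\E\ln[G_{W_N}^t\ell_\s,\ell_\s]\to\Lambda_\s$ as $N\to\infty$, and $\Lambda_\s>0$.
\end{lem}

\begin{proof}
Each $G_w^t$ preserves the open convex cone generated by $\mathbb H_\s$, on which $|q|\leq C[q,\ell_\s]$.
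For every small vector $e$, both $\ell_\s\pm e$ lie in this cone, so
$$|G_w^t(\ell_\s+e)|+|G_w^t(\ell_\s-e)|\leq2C\,[G_w^t\ell_\s,\ell_\s].$$
Hence $\|G_w\|$ and $[G_w^t\ell_\s,\ell_\s]$ are comparable uniformly in $w$, which gives the limit.

By \eqref{grow}, the quadratic form $[G_w^t\ell,G_w^t\ell]-[\ell,\ell]$ is non negative. If it vanishes at $\ell$, no factor of $G_w^t$ moves $\ell$, so $\ell_i=0$ for each letter $i$ of $w$.
If $w$ contains all the letters, the form is thus positive definite, and $[G_w^t\ell,G_w^t\ell]\geq(1+c_w)[\ell,\ell]$ with $c_w>0$.
One such word occurs in $W_N$, without overlap, a number of times whose mean is at least $cN$ for large $N$. Hence $\Lambda_\s>0$.
\end{proof}

\subsection{Labeling of the traps and gates}\label{label}
We will repeatedly use the following fact about two cells $E,E'$ of the same level:
\begin{equation}\label{fibre}
\text{if a fibre meets both $E$ and $\overline{E'}$, then $E=E'$.}
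\end{equation}
Indeed all the nearby fibres of the same direction meet the open set $E$, and some of them meet $E'$.

It follows that $V\geq\sigma$ on the fibre containing a tunnel of level $\sigma$, and on all the fibres through a pass of level $\sigma$, with equality at the ends and at the pass.
A pass is therefore a critical point. Its index is one by the Morse lemma, since for any other index the set $\{V<\sigma\}$ would be locally empty or connected.

\begin{lem}\label{tunnel}
For a tunnel of level $\sigma$, the objects $\nu$ and $\alpha$ are well defined, $\mathcal B$ is positive definite, and near $z_0$
\begin{equation}\label{ridge}
\max(a^+,a^-)\geq\sigma+c\big(|a^+-a^-|+|z-z_0|^2\big).
\end{equation}
There are finitely many gates.
\end{lem}

\begin{proof}
By Hypothesis \ref{H2} a), the ends are not critical points. Hence $\nabla a^\pm(z_0)\neq0$, and near $x^\pm$ the set $\{V<\sigma\}$ is contained in $E_\pm$.
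As $E_+\neq E_-$, we get $\max(a^+,a^-)\geq\sigma$ near $z_0$.
The two gradients therefore point in opposite directions, which defines $\nu$ and $\alpha$.
On the hypersurface $\{a^+=a^-\}$ we have $\bar a\geq\sigma$. Thus $\mathcal B\geq0$, and $\mathcal B>0$ by Hypothesis \ref{H2} c).
Take as coordinates $t=a^+-a^-$ and the orthogonal projection $p$ of $z-z_0$ on $\nu^\perp$. Then
\begin{equation}\label{coord}
\begin{gathered}
a^+=\bar a+(1-\alpha)t,\qquad a^-=\bar a-\alpha t,\\
\bar a=\sigma+\tfrac12\mathcal Bp\cdot p+O(|p|^3+|t||p|+t^2),
\end{gathered}
\end{equation}
which gives \eqref{ridge}.

Passes and relays are critical points, so they are finite in number. The level of a tunnel is $\bs(\m_+,\m_-)$, which takes finitely many values.
If there were infinitely many tunnels, a sequence of them with the same cells and the same direction, lying on distinct fibres, would converge to a pass or to a tunnel.
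But $V$ has a single minimum on each fibre close to a pass, by Hypothesis \ref{H2} a). Close to a tunnel, $a^+=a^-=\sigma$ forces $z=z_0$ by \eqref{ridge}.
\end{proof}

For a gate $g$, let $\osc_gu$ be the diameter of the set of values of $u\in\C^{\mathtt U}$ on the traps of $g$. Put
$$\mathcal D_g(u,v)=\sum_{\m\neq\m'}c_g(\m,\m')\big(u(\m)-u(\m')\big)\overline{v(\m)},\qquad \delta(u)^2=\mathrm{Re}\,\langle L_hu,u\rangle,$$
so that $\langle L_hu,v\rangle=\sum_g\mathcal D_g(u,v)$.
Counting entrances and exits gives $\sum_j\tau^I_{ij}=\sum_j\tau^I_{ji}$. Hence $\mathcal D_g$ is unchanged when constants are added to $u$ and $v$, and
$$\mathrm{Re}\,\mathcal D_g(u,u)=\frac12\sum_{\m\neq\m'} c_g(\m,\m')\,|u(\m)-u(\m')|^2.$$
The graph $\{\tau^I_{ij}>0\}$ is connected, because $W_N$ contains all the letters with positive probability for $N$ large. Together with $\Lambda_\s>0$, this gives
\begin{equation}\label{sector}
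\frac1C\,\delta(u)^2\leq\sum_g\kappa_g(\osc_gu)^2\leq C\delta(u)^2,\qquad|\langle L_hu,v\rangle|\leq C\delta(u)\delta(v).
\end{equation}
Since a gate is strictly higher than its traps, we also have
\begin{equation}\label{small}
\delta(u)\leq C\e^{-c/h}|u|.
\end{equation}
The following lemma says that no transition mechanism is missing from Definition \ref{gates}.

\begin{lem}\label{connect}
For distinct traps $\m,\m'$ and $u\in\C^{\mathtt U}$,
$$|u(\m)-u(\m')|^2\leq Ch^{-(d+1)/2}\,\e^{\bs(\m,\m')/h}\,\delta(u)^2.$$
\end{lem}

\begin{proof}
Let $\sigma=\bs(\m,\m')$. By \eqref{kappa} and \eqref{sector}, it suffices to join $\m$ to $\m'$ by a chain of traps in which two consecutive ones belong to a common gate of level at most $\sigma$.
We argue by induction on the finitely many values of $\sigma$.
Two points of a cell are linked by finitely many moves along fibres, so they already lie in one cell at a slightly lower level.
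By induction, two traps of the same cell of level $\sigma$ are therefore joined by such a chain.

Gather the cells of level $\sigma$ into the smallest groups such that the cells of each gate of level $\sigma$ lie in one group.
To each group associate the union of the closures of its cells and of the relays of level $\sigma$ whose cells belong to it. Add one singleton for each trap of height $\sigma$.
We obtain finitely many compact sets covering $\{V\leq\sigma\}$, and we claim that no fibre $F$ meets two of them.
\begin{enumerate}[label=\textbullet]
\item If $F$ meets a cell $E$ of level $\sigma$, then $F\cap\{V\leq\sigma\}$ lies in the set associated with the group of $E$, by \eqref{fibre} and the definition of relays.
\item If $V\geq\sigma$ on $F$ and $F$ contains a local minimum of height $\sigma$, this is the only point of $F\cap\{V\leq\sigma\}$, by Hypothesis \ref{H2} a).
\item Otherwise the points of $F\cap\{V\leq\sigma\}$ lie in closures of cells, and any two distinct such cells are joined by a pass or a tunnel.
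\end{enumerate}
By compactness the claim persists for small neighborhoods of these sets, and these cover $\{V<\sigma+\epsilon\}$ for $\epsilon$ small.
Each cell of level $\sigma+\epsilon$ is thus contained in one neighborhood. Hence $\m$ and $\m'$ lie in cells of level $\sigma$ of the same group, which provides the chain.
\end{proof}

Call a point $x$ \emph{ordinary} if it is neither a local minimum nor a pass. It then lies in the closure of exactly one cell of level $V(x)$, which we denote by $E(x)$.
Fix a number $\sigma^*$ larger than all the critical values and all the $\bs(\m,\m')$.

\begin{lem}\label{partition}
There is a Borel partition $(D_\m)_{\m\in\mathtt U}$ of $\R^d$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item If $x\in\overline{D_\m}$ is ordinary, then $\m\in E(x)$.
\item Each trap $\m$ is interior to $D_\m$. The ends $x^\pm$ of a tunnel are interior to $D_{\m_\pm}$. Each relay $\rr$ is interior to $D_{\m_{i_\rr}}$ for some $i_\rr\in I(\rr)$. Near a pass $\s$, the set $\{\pm\ell_\s\cdot(x-\s)>0\}$ is contained in $D_{\m_\pm}$.
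\item One has $V>V(\m)$ on $\overline{D_\m}\setminus\{\m\}$, and $\mu_h(D_\m)\sim\kappa_\m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega_\m$ be the set of ordinary points $x$ such that $\m\in E(x)$. These sets cover the ordinary points, and each contains $\{V\geq\sigma^*\}$.

Let $x$ be a point which is not a local minimum. Work in a small Morse chart, or in a chart where $V$ is a coordinate if $x$ is regular.
There are two points $y_\pm$ of the chart, possibly equal, such that $x$ is joined to both, and every $x'$ close to $x$ to at least one, by a path in the chart along which $V$ stays strictly below its initial value.
If $x\in\Omega_\m$, the points $y_\pm$ and $\m$ lie in one cell at a level lower than $V(x)$. Hence $x'\in\Omega_\m$ for $x'$ close to $x$, and $\Omega_\m$ is open.

If $x=\s$ is a pass, then $y_\pm\in E_\pm$, and $V>V(\s)$ on the hyperplane $\ell_\s\cdot(x'-\s)=0$ in the chart, except at $\s$.
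Let $x'\neq\s$ be close to $\s$, with $\pm\ell_\s\cdot(x'-\s)\geq0$.
If $V(x')\leq V(\s)$, its path cannot cross the hyperplane and ends at $y_\pm$. If $V(x')>V(\s)$, then $E(x')$ contains $E_+\cup E_-$. In both cases $x'\in\Omega_{\m_\pm}$.

If $x$ is a local minimum, then $x\in E(x')$ for $x'\neq x$ close to $x$. So a punctured neighborhood of a trap $\m$ lies in $\Omega_\m$, and a punctured neighborhood of a relay lies in each $\Omega_{\m_i}$.

We define the partition by ii) on small disjoint open balls around the points mentioned there.
The rest of $\{V\leq\sigma^*\}$ is compact. We cover it by finitely many closed balls, each contained in some $\Omega_\m$, and distribute it accordingly. We put $\{V>\sigma^*\}$ in any one of the $D_\m$.
This gives i) and ii), and iii) follows from them and from Laplace's method.
\end{proof}

\section{Accurate quasimodes}

We say that a function depending on $h$ and $u\in\C^{\mathtt U}$ is \emph{negligible} if its norm in $\mathcal H$ is $o(1)\delta(u)$ as $h\to0$, uniformly in $u$. It is \emph{negligible near $x$} if this holds for its restriction to a fixed neighborhood of $x$.
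Two distinct traps of a cell of level $\sigma$ satisfy $\bs(\m,\m')<\sigma$. Lemma \ref{connect} therefore gives
\begin{equation}\label{negl}
\text{$u(\m)-u(\m')$ is negligible near $x$ if $\m,\m'$ lie in one cell of level $V(x)$.}
\end{equation}

\subsection{A stable family of cut-offs}
We modify $Ju$ on small disjoint neighborhoods $B_g$ of the gates, contained in the balls used in Lemma \ref{partition}. The modification at $g$ depends on a parameter $\xi_g$, on which each letter $i$ acts. We write $u_\pm=u(\m_\pm)$ and $u_i=u(\m_i)$.

\emph{At a pass}, $B_\s$ is a ball centered at $\s$ and the parameter is $\ell\in\mathbb H_\s$, with the action of Lemma \ref{action0}. The modified function is
$$u_-+(u_+-u_-)\,\theta_\ell\big(h^{-1/2}(x-\s)\big).$$

\emph{At a tunnel} of direction $j$, we take $B_\tu=(B^+\cup B^-)\times B'$. Here $B^\pm$ are small balls centered at $x_j^\pm$, and $B'$ is a much smaller ball centered at $z_0$. Put
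$$Z^\pm(z)=\int_{B^\pm}\e^{-V(x_j,z)/h}\,\D x_j,\qquad\chi_0=\1_{B^+}(x_j),\qquad\chi_1=\frac{Z^+}{Z^++Z^-}(x_{-j}).$$
The parameter is $e\in\{0,1\}$ and the modified function is $u_-+(u_+-u_-)\chi_e$. We set $j\star e=1$, $i\star e=0$ for $i\sim j$, and $i\star e=e$ for the other letters.
For these other letters, $V$ is the sum of a function of $x_{-i}$ and a function of $x_{-j}$, so $\chi_1$ does not depend on $x_i$.

\emph{At a relay}, $B_\rr$ is a ball centered at $\rr$, the parameter is $j\in I(\rr)$, and the modified function is the constant $u_j$. We set $i\star j=i$ if $i\in I(\rr)$, and $i\star j=j$ otherwise.

For $\xi=(\xi_g)_g$, we denote by $f_\xi u$ the function given by these formulas on the $B_g$ and equal to $Ju$ elsewhere.
A word $w=i_1\dots i_k$ acts by $w\star\xi=i_1\star(\cdots\star(i_k\star\xi))$.
The reference parameter $\xi^0$ is $\ell_\s$ at a pass, $0$ at a tunnel and $i_\rr$ at a relay.
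In each statement below, $\xi$ runs over a finite set fixed before $h\to0$, and the $B_g$ are taken small enough depending on this set.

\begin{lem}\label{local}
One has $\|f_\xi u-Ju\|=O(\delta(u))$, and $f_\xi u-Ju$ is negligible near every point which is not a pass, a relay or an end of a tunnel. Moreover,
$$\big\langle(f_\xi-f_{\xi'})u,(f_\zeta-f_{\zeta'})v\big\rangle=\sum_g\kappa_g\,\omega_g+o(1)\,\delta(u)\delta(v),$$
where, the parameters being those at $g$,
$$\omega_g=\begin{cases}
(u_+-u_-)\overline{(v_+-v_-)}\;\langle\theta_\xi-\theta_{\xi'},\theta_\zeta-\theta_{\zeta'}\rangle_{L^2(\gamma)}&\text{at a pass},\\
(u_+-u_-)\overline{(v_+-v_-)}\;(\xi-\xi')(\zeta-\zeta')&\text{at a tunnel},\\
(u_\xi-u_{\xi'})\overline{(v_\zeta-v_{\zeta'})}&\text{at a relay}.
\end{cases}$$
\end{lem}

\begin{proof}
By \eqref{sector}, it suffices to compute the integral over each $B_g$ up to $o(\kappa_g)\osc_gu\,\osc_gv$, and to check that it concentrates at the gate.
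At a pass, put $x=\s+\sqrt h\,y$. If $r$ is the radius of $B_\s$, then $(V(x)-V(\s))/h$ tends to $Hy\cdot y/2$ and differs from it by at most $Cr|y|^2$. For $r$ small we conclude by \eqref{dom} and dominated convergence.
At a relay we use Laplace's method, and at a tunnel Lemma \ref{laplace}.
\end{proof}

\subsection{Action of the updates}

\begin{prop}\label{action}
For every word $w$, the function $\Pi_wf_\xi u-f_{w\star\xi}u$ is negligible.
\end{prop}

\begin{proof}
As the $\Pi_i$ are contractions, it is enough to treat one letter $i$. Put $f=f_\xi u$ and $f'=f_{i\star\xi}u$. We show that both terms of
$$\Pi_if-f'=\Pi_i(f-f')-(1-\Pi_i)f'$$
are negligible.

\emph{First term.} The function $f-f'$ is a sum of pieces supported in the $B_g$, each of norm $O(\delta(u))$.
At a relay the piece vanishes unless $i\in I(\rr)$, and then \eqref{offmin} applies.
At a tunnel of direction $j$ it vanishes unless $i\sim j$ or $i=j$. If $i\sim j$, then \eqref{offmin} applies since $\partial_iV(x^\pm)\neq0$. If $i=j$, we have exactly $\Pi_i\big((\chi_0-\chi_1)\1_{B_\tu}\big)=0$.

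At a pass, let $\phi=\theta_\ell-\theta_{i\star\ell}$ and $\phi_R=\phi\,\1_{|y|<R}$. Since $\s$ is the only minimum on its fibre and is non degenerate, Laplace's method on the fibres gives
$$\kappa_\s^{-1}\big\|\Pi_i\big[\phi_R(h^{-1/2}(\cdot-\s))\big]\big\|^2\longrightarrow\|\Pi_i^0\phi_R\|^2_{L^2(\gamma)}\leq\|\phi-\phi_R\|^2_{L^2(\gamma)}.$$
The inequality comes from $\Pi_i^0\phi=0$, which follows from Lemma \ref{action0}.
As in Lemma \ref{local}, the squared norm on $B_\s$ of the rescaled function $\phi-\phi_R$, divided by $\kappa_\s$, tends to $\|\phi-\phi_R\|^2_{L^2(\gamma)}$. It remains to let $R\to\infty$.

\emph{Second term.} It suffices to find a function $\psi$ of $x_{-i}$ alone such that $f'-\psi$ is negligible.
Fix a fibre $F$ of direction $i$. Say that a trap is \emph{attached} to $F$ if, for every $\sigma>\min_FV$, it lies in the cell of level $\sigma$ that meets $F$.
We first define near $F$ a function $\psi_F$ of $x_{-i}$, whose values are convex combinations of values of $u$ at attached traps, such that $f'-\psi_F$ is negligible near each minimum of $V$ on $F$.
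\begin{enumerate}[label=\textbullet]
\item Suppose that one of the minima is a trap, a relay or a pass. It is then the only minimum, and near it $f'$ does not depend on $x_i$. For a pass, this is because the $i$-th block of $i\star\ell$ vanishes. We take for $\psi_F$ this local expression of $f'$.
\item Suppose that one of the minima is an end of a tunnel of direction $j$. If $j=i$, the minima are the two ends, and $f'=u_-+(u_+-u_-)\chi_1$ near both. If $j\neq i$, then by Hypothesis \ref{H2} b) we have $i\not\sim j$ and the minimum is unique; near it $f'$ does not depend on $x_i$. We again take the local expression of $f'$.
\item Otherwise all the minima $x$ are ordinary and have the same cell $E(x)=E$, since two minima with different cells would form a tunnel. We take $\psi_F=u(\m(E))$ and use Lemma \ref{partition} i), Lemma \ref{local} and \eqref{negl}.
\end{enumerate}
Now let $x\in F$ with $V(x)>\min_FV$. Let $E$ be the cell of level $V(x)$ that meets $F$; it contains all the attached traps. The point $x$ is not a trap or a pass.
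If it is a relay, then $i\in I(x)$ and $f'=u(\m(E))$ near $x$.
If it is ordinary, then $E(x)=E$ by \eqref{fibre}, so near $x$ the function $Ju$ only takes values of $u$ at traps of $E$.
Moreover $f'-Ju$ is negligible near such a point. This follows from Lemma \ref{local}, unless $x$ is an end of a tunnel of some direction $j$. In that case $i\sim j$ by Hypothesis \ref{H2} b), so the parameter of $f'$ there is $0$ and $f'=Ju$ near $x$.
In all cases, $f'-\psi_F$ is negligible near $x$ by \eqref{negl}.

By compactness, $f'-\psi_F$ is negligible on $\{V\leq\sigma^*,\ x_{-i}\in O_F\}$ for some neighborhood $O_F$ of the base point of $F$. Finitely many $O_F$ cover the projection of $\{V\leq\sigma^*\}$.
We define $\psi$ piecewise by the corresponding $\psi_F$, and by any value of $u$ elsewhere.
On $\{V>\sigma^*\}$ we have $|f'-\psi|\leq\max|u(\m)-u(\m')|$, which is negligible there by Lemma \ref{connect}.
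\end{proof}

\subsection{Choice of the weights}
Let $k$ be a finitely supported probability on the parameters. By Proposition \ref{action}, $T_h$ sends the superposition $\sum k(\xi)f_\xi u$, up to a negligible term, to the superposition whose weight is the law of $w\star\xi$ under $\mathsf p\otimes k$.
We would therefore like $k$ to be stationary for this random action, in the sense of Furstenberg \cite{Fu}.
Our estimates are not uniform on $\mathbb H_\s$, so we use instead the Ces\`aro means of the walk started at $\xi^0$, which have finite support. Our quasimodes are
\begin{equation}\label{quasim}
F_Nu=\frac1N\sum_{l=0}^{N-1}\E\,f_{W_l\star\xi^0}u.
\end{equation}
The integer $N$ plays the part of the truncation parameter of \cite{No}. Below, $C$ is independent of $N$, and $o_N(1)$ tends to $0$ as $h\to0$ for fixed $N$.

\begin{prop}\label{residual}
One has
\begin{align*}
\|P_hF_Nu\|&\leq\big(CN^{-1/2}+o_N(1)\big)\,\delta(u),\\
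\|P_h^*f_{\xi^0}v\|&\leq\big(C+o_N(1)\big)\,\delta(v).
\end{align*}
\end{prop}

\begin{proof}
By Proposition \ref{action} the sum telescopes, and $P_hF_Nu$ equals $N^{-1}\E(f_{\xi^0}-f_{W_N\star\xi^0})u$ up to a negligible term. At a pass, \eqref{crossratio} and \eqref{grow} give
$$\|\theta_{\ell_\s}-\theta_{W_N\star\ell_\s}\|^2_{L^2(\gamma)}=\frac1\pi\ln[W_N\star\ell_\s,\ell_\s]\leq\frac1\pi\ln[G^t_{W_N}\ell_\s,\ell_\s]\leq CN.$$
At the other gates the parameters take finitely many values. Hence $\|(f_{\xi^0}-f_{W_N\star\xi^0})u\|^2\leq(CN+o_N(1))\delta(u)^2$ by Lemma \ref{local}, which proves the first bound.
For the second one, use $\|P_h^*f\|\leq C\sum_i\|(1-\Pi_i)f\|$, then Proposition \ref{action} and Lemma \ref{local}.
\end{proof}

\section{Computation of the interaction matrix}

We test $P_hF_Nu$ against $f_{\xi^0}v$. This amounts to computing the net flux between the wells during $N$ steps, in the spirit of the reactive flux method of chemical physics \cite{Ch}.

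\begin{prop}\label{interaction}
There is a sequence $\epsilon_N\to0$ such that
$$\big|\langle P_hF_Nu,f_{\xi^0}v\rangle-\langle L_hu,v\rangle\big|\leq\big(\epsilon_N+o_N(1)\big)\,\delta(u)\delta(v).$$
\end{prop}

\begin{proof}
By Proposition \ref{action}, $F_Nu-N^{-1}\sum_{l<N}T_h^lf_{\xi^0}u$ is negligible. With the second bound of Proposition \ref{residual}, we get
\begin{equation}\label{Nstep}
\langle P_hF_Nu,f_{\xi^0}v\rangle=\frac1N\,\E\big\langle(1-\Pi_{W_N})f_{\xi^0}u,f_{\xi^0}v\big\rangle+o_N(1)\delta(u)\delta(v).
\end{equation}
For $w=i_1\dots i_k$, put $\xi^{(p)}=i_{p+1}\dots i_k\star\xi^0$. We have
$$1-\Pi_w=\sum_{p=1}^k(1-\Pi_{i_p})\Pi_{i_{p+1}}\cdots\Pi_{i_k},$$
and $1-\Pi_{i_p}$ is an orthogonal projection, so it can be applied to both sides of the scalar product.
By Proposition \ref{action} and Lemma \ref{local}, $\langle(1-\Pi_w)f_{\xi^0}u,f_{\xi^0}v\rangle$ therefore equals
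$$\sum_{p=1}^k\big\langle(f_{\xi^{(p)}}-f_{i_p\star\xi^{(p)}})u,\,(f_{\xi^0}-f_{i_p\star\xi^0})v\big\rangle+o(1)\delta(u)\delta(v).$$
Lemma \ref{local} splits this sum into contributions of the gates.

At a pass, the parameter $\xi^{(p)}$ is a positive multiple of $G^t_{i_{p+1}}\cdots G^t_{i_k}\ell_\s$. By \eqref{step} the sum over $p$ telescopes, and the contribution is
$$\frac{\kappa_\s}{2\pi}\,\ln[G_w^t\ell_\s,\ell_\s]\;(u_+-u_-)\overline{(v_+-v_-)}.$$

At a tunnel of direction $i$, the $p$-th term is $\kappa_\tu(u_+-u_-)\overline{(v_+-v_-)}$ if $i_p=i$ and $\xi^{(p)}=0$, and it vanishes otherwise.
The condition $\xi^{(p)}=0$ means that the next letter of $w$ belonging to $I(\tu)$ is some $j\sim i$, or that there is no such letter.

At a relay, the $p$-th term vanishes unless $i=i_p\in I(\rr)$. It is then
$$\kappa_\rr\,(u_i-u_j)\overline{(v_i-v_{i_\rr})},$$
where $j$ is the next letter of $w$ belonging to $I(\rr)$, or $j=i_\rr$ if there is none.

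Now take $w=W_N$, average, and divide by $N$. By Lemma \ref{cone} and the definition of $\tau^I_{ij}$, the contribution of each gate $g$ differs from $\mathcal D_g(u,v)$ by at most $\epsilon_N\kappa_g\osc_gu\,\osc_gv$, with $\epsilon_N\to0$ independent of $h$. For a relay we use here that $\mathcal D_g$ is unchanged when the constant $v_{i_\rr}$ is subtracted from $v$. We conclude with \eqref{sector} and \eqref{Nstep}.
\end{proof}

\section{Proof of the main results}

It remains to separate the small eigenvalues from the rest of the spectrum and to project the quasimodes.

\begin{prop}\label{gap}
There is $c>0$ such that, for $h$ small and $f$ orthogonal to $\mathrm{Ran}\,J$,
$$\sum_{i=1}^n\|(1-\Pi_i)f\|^2\geq c\|f\|^2.$$
\end{prop}

\begin{proof}
Otherwise there are a sequence $h\to0$ and unit vectors $f\perp\mathrm{Ran}\,J$ such that $\|(1-\Pi_i)f\|\to0$ for all $i$.
Put $\phi=\e^{-V/2h}f$ and $\phi_i=\e^{-V/2h}\Pi_if$. In the rest of the proof, norms are those of $L^2(\R^d)$. We have $\|\phi-\phi_i\|\to0$ and
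\begin{equation}\label{annih}
2h\,\partial_i\phi_i=-\phi_i\,\partial_iV.
\end{equation}
On each fibre, an integration by parts gives $\int|\partial_iV|^2\e^{-V/h}\D x_i=h\int\Delta_{x_i}V\,\e^{-V/h}\D x_i$. Since the Hessian is bounded,
\begin{equation}\label{apriori}
\|\phi_i\,\partial_iV\|\leq C\sqrt h,\qquad\|\sqrt h\,\partial_i\phi_i\|\leq C.
\end{equation}
At distance more than $R\sqrt h$ from the critical points, one of the $|\partial_iV|$ is at least $cR\sqrt h$ when $h$ is small. The norm of $\phi$ on this region is thus at most $C/R+o(1)$.
To reach a contradiction, it suffices to prove that for each critical point $x_0$ the functions $\psi_h(y)=h^{d/4}\phi(x_0+\sqrt h\,y)$ tend to $0$ in $L^2_{\mathrm{loc}}$ along a subsequence.

Translating one block at a time and using \eqref{apriori}, we get $\|\psi_h(\cdot+a)-\psi_h\|\leq C|a|+o(1)$ uniformly in $a$.
By the Kolmogorov--Riesz theorem, a subsequence converges in $L^2_{\mathrm{loc}}$ to some $\psi\in L^2$.
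By \eqref{annih} we have $2\nabla\psi=-\psi\,\mathcal V_{x_0}y$, so $\psi$ is a multiple of $\e^{-\mathcal V_{x_0}y\cdot y/4}$.
If $x_0$ is not a local minimum, this function is not in $L^2$, and $\psi=0$.
If $x_0$ is a relay, then $\psi=0$ by \eqref{offmin}.
If $x_0$ is a trap, the rescaled and normalized function $\e^{-V/2h}\1_{D_{x_0}}$ converges in $L^2$ to a non zero multiple of this gaussian, by Lemma \ref{partition}. As it is orthogonal to $\psi_h$, again $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
We use a standard inequality from the theory of alternating projections.
Let $w$ be a word of length $k$, and let $f_0=f,f_1,\dots,f_k=\Pi_wf$ be the successive projections. Then $\|f\|^2-\|\Pi_wf\|^2=\sum\|f_p-f_{p-1}\|^2$.
If $i$ is a letter of $w$, some $f_p$ lies in $\mathrm{Ran}\,\Pi_i$, so
$$\|(1-\Pi_i)f\|^2\leq\|f-f_p\|^2\leq k\big(\|f\|^2-\|\Pi_wf\|^2\big).$$
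By convexity and Proposition \ref{gap}, there is $c_0\in(0,1/3)$ such that $\|T_hf\|\leq(1-3c_0)\|f\|$ for $f\perp\mathrm{Ran}\,J$.

Let $\Pi_J$ be the orthogonal projection on $\mathrm{Ran}\,J$. By Lemma \ref{local} and Proposition \ref{action}, $\|(1-\Pi_i)Ju\|\leq C\delta(u)$.
Together with \eqref{small} and Lemma \ref{partition} iii), this shows that $P_h\Pi_J$ and $P_h^*\Pi_J$ are $O(\e^{-c/h})$. Hence
$$T_h=\Pi_J+T'+O(\e^{-c/h}),\qquad T'=(1-\Pi_J)T_h(1-\Pi_J),\qquad\|T'\|\leq1-3c_0.$$
By a Neumann series, $(P_h-z)^{-1}=O(1)$ on $\{|z|\geq c_0,\ |1-z|\geq1-2c_0\}$, and
$$\Pi_0:=\frac1{2\mathrm i\pi}\int_{|z|=c_0}(z-P_h)^{-1}\,\D z=\Pi_J+O(\e^{-c/h}).$$
The spectral projection $\Pi_0$ thus has rank $n_0$, and $P_h\Pi_0=O(\e^{-c/h})$.
\end{proof}

Integrating the resolvent on the circle $|1-z|=1-2c_0$, we also obtain
\begin{equation}\label{rest}
\|T_h^t(1-\Pi_0)\|\leq C(1-2c_0)^t,\qquad\|P_h^{-1}(1-\Pi_0)\|\leq C,
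\end{equation}
where the inverse is taken on $\mathrm{Ran}(1-\Pi_0)$.

\begin{proof}[Proof of Theorem \ref{main}]
Define two operators $a$ and $b$ on $\C^{\mathtt U}$ by
$$\langle au,v\rangle=\langle P_h\Pi_0F_Nu,f_{\xi^0}v\rangle,\qquad\langle bu,v\rangle=\langle\Pi_0F_Nu,f_{\xi^0}v\rangle.$$
By Lemma \ref{local} and \eqref{small}, both $\Pi_0F_N$ and $f_{\xi^0}$ equal $J+o_N(1)$ in operator norm. Since $J^*J=1+o(1)$, we get $b=1+o_N(1)$.
In particular $\Pi_0F_N$ is an isomorphism onto $\mathrm{Ran}\,\Pi_0$, and it conjugates the restriction of $P_h$ to $M=b^{-1}a$. Next,
$$\langle au,v\rangle=\langle P_hF_Nu,f_{\xi^0}v\rangle-\big\langle P_h^{-1}(1-\Pi_0)P_hF_Nu,\,P_h^*f_{\xi^0}v\big\rangle.$$
Propositions \ref{residual} and \ref{interaction} and the bound \eqref{rest} give
$$|\langle(a-L_h)u,v\rangle|\leq\big(\epsilon_N+CN^{-1/2}+o_N(1)\big)\,\delta(u)\delta(v).$$
Given $\epsilon>0$, we choose $N$ large and then $h$ small. In view of \eqref{sector}, Lemma \ref{matrix} applies and gives $|\lambda_j(h)-\lambda_j(L_h)|\leq C\epsilon^{1/n_0}|\lambda_j(L_h)|$ for a suitable numbering. Neither family of eigenvalues depends on $N$, so the theorem follows.
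\end{proof}

\begin{proof}[Proof of Corollaries \ref{EK} and \ref{meta}]
Under the assumptions of Corollary \ref{EK}, let $e_\m\in\C^{\mathtt U}$ be the indicator function of the cell of level $\bs(\m)$ containing $\m$, with $e_\m=1$ for the global minimum. This cell exists, since the proof of Lemma \ref{connect} shows that $\bs(\m,\m')>V(\m)$, and $\m$ is its lowest trap.
As the traps have distinct heights, the Gram matrix of the vectors $\kappa_\m^{-1/2}e_\m$ is $1+o(1)$.

The function $e_\m$ is constant on the traps of a gate of level less than $\bs(\m)$, since they lie in one cell of level $\bs(\m)$.
It vanishes on the traps of a higher gate, since they are the lowest points of their cells.
The levels $\bs(\m)$ being distinct, the form $\langle L_h\cdot,\cdot\rangle$ is diagonal in this basis, and its entries are the sums displayed in the corollary. They are positive by Lemma \ref{connect}.
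Lemma \ref{matrix}, applied with this diagonal matrix as $L=a$ and with the Gram matrix as $b$, shows that they are equivalent to the non zero eigenvalues of $L_h$. Corollary \ref{EK} now follows from Theorem \ref{main}.

For Corollary \ref{meta}, we keep the notation of the proof of Theorem \ref{main} and write
$$T_h^t\Pi_0=(\Pi_0F_N)(1-M)^t(\Pi_0F_N)^{-1}\Pi_0.$$
Here $\Pi_0F_N=J+o_N(1)$ and $(\Pi_0F_N)^{-1}\Pi_0=J^*+o_N(1)$. Since $\|L_h\|\to0$ by \eqref{sector} and \eqref{small}, the second part of Lemma \ref{matrix} and \eqref{rest} give the result.
\end{proof}

\appendix

\section{Gaussian and Laplace integrals}\label{integrals}

\begin{proof}[Proof of Lemma \ref{cross}]
If $\ell\cdot y$ and $\ell_\s\cdot y$ have the same strict sign, then $|\theta_\ell(y)-\1_{\ell_\s\cdot y>0}|\leq\e^{-(\ell\cdot y)^2/2}$, and \eqref{dom} follows from \eqref{pos}.
Otherwise $y$ is orthogonal to a point of the segment from $\ell$ to $\ell_\s$. This segment is a compact subset of the cone generated by $\mathbb H_\s$, so $Hy\cdot y\geq c_\ell|y|^2$ by \eqref{pos}. This proves \eqref{dom}.

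Let now $\ell(s)$ and $q(t)$ be smooth curves in $\mathbb H_\s$, and put $\rho=[\ell,q]\geq1$. The matrix $K=H+\ell\ell^t+qq^t$ is positive definite by \eqref{pos}, and
$$\langle\partial_s\theta_\ell,\partial_t\theta_q\rangle_{L^2(\gamma)}=\frac1{2\pi}\bigg(\frac{|\det H|}{\det K}\bigg)^{1/2}K^{-1}\dot\ell\cdot\dot q.$$
If $X$ is the $d\times2$ matrix with columns $\ell$ and $q$, then $1+X^tH^{-1}X=\left(\begin{smallmatrix}0&-\rho\\-\rho&0\end{smallmatrix}\right)$. The formulas for a perturbation of rank two give
$$\det K=\rho^2|\det H|,\qquad K^{-1}=H^{-1}+\rho^{-1}H^{-1}(\ell q^t+q\ell^t)H^{-1}.$$
Since $[\dot\ell,\ell]=[\dot q,q]=0$, we obtain
$$\langle\partial_s\theta_\ell,\partial_t\theta_q\rangle_{L^2(\gamma)}=\frac1{2\pi}\bigg(\frac{[\dot\ell,q]\,[\ell,\dot q]}{\rho^2}-\frac{[\dot\ell,\dot q]}{\rho}\bigg)=-\frac1{2\pi}\,\partial_s\partial_t\ln[\ell,q].$$
Integrating in $s$ and $t$ gives \eqref{crossratio}.
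\end{proof}

\begin{lem}\label{laplace}
For a tunnel $\tu$, one has $\int_{B_\tu}|\chi_0-\chi_1|^2\,\D\mu_h\sim\kappa_\tu$. The part of this integral outside any fixed neighborhood of the ends is $o(\kappa_\tu)$.
\end{lem}

\begin{proof}
Let $i$ be the direction of $\tu$. By Laplace's method, uniformly on $B'$,
$$Z^\pm(z)=(2\pi h)^{d_i/2}\big(A^\pm(z)+o(1)\big)\,\e^{-a^\pm(z)/h},$$
where $A^\pm$ is smooth and positive and $A^\pm(z_0)=(\det\mathcal V^{ii}_{x^\pm})^{-1/2}$.
On $B^\pm\times B'$ we have $|\chi_0-\chi_1|=Z^\mp/(Z^++Z^-)$. Therefore
$$|\chi_0-\chi_1|^2\,\e^{-V/h}\leq C\exp\Big(-\frac{V-a^\pm+\max(a^+,a^-)}{h}\Big),$$
and the second statement follows from \eqref{ridge}.

Integrating first in $x_i$, we see that the integral equals $\int_{B'}Z^+Z^-(Z^++Z^-)^{-1}\D z$.
We use the coordinates \eqref{coord}, for which $\D z=|\nu|^{-1}\D t\,\D p$ at $z_0$, and we put $t=hs$ and $p=\sqrt h\,q$.
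By \eqref{ridge} dominated convergence applies, and the integral is equivalent to
$$\frac{(2\pi h)^{d_i/2}\,h^{(d-d_i+1)/2}\,\e^{-\sigma/h}}{|\nu|}\int_{\nu^\perp}\e^{-\mathcal Bq\cdot q/2}\,\D q\int_\R\frac{A^-\e^{\alpha s}}{1+(A^-/A^+)\e^s}\,\D s,$$
with $A^\pm$ evaluated at $z_0$. The last integral equals $(A^+)^\alpha(A^-)^{1-\alpha}\pi/\sin(\pi\alpha)$, which gives \eqref{kappa}.
\end{proof}

\section{Relative perturbations of matrices}

The next lemma replaces the graded matrices used in \cite{LM,No}. It requires no separation between the sizes of the eigenvalues.

\begin{lem}\label{matrix}
Let $L$, $a$, $b$ act on a Hermitian space of dimension $n_0$. Assume that $\Sigma=(L+L^*)/2\geq0$ and that, with $\delta(u)=|\Sigma^{1/2}u|$,
$$|\langle Lu,v\rangle|\leq C_0\,\delta(u)\delta(v),\quad|\langle(a-L)u,v\rangle|\leq\epsilon\,\delta(u)\delta(v),\quad\|b-1\|\leq\epsilon.$$
Put $M=b^{-1}a$. If $\epsilon$ is small enough, the eigenvalues can be numbered so that
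$$|\lambda_j(M)-\lambda_j(L)|\leq C\epsilon^{1/n_0}|\lambda_j(L)|.$$
If moreover $\|L\|\leq\epsilon$, then $\|(1-L)^t\|\leq C$ and $\|(1-M)^t-(1-L)^t\|\leq C\epsilon$ for all $t\in\N$. The constant $C$ and the threshold for $\epsilon$ depend only on $C_0$ and $n_0$.
\end{lem}

\begin{proof}
For $z\neq0$, put $X=(\Sigma+|z|)^{-1/2}$. Then $X(L-z)X=O(1)$ and
\begin{equation}\label{pencil}
X(a-zb)X=X(L-z)X+O(\epsilon).
\end{equation}
The matrix $X(L+|z|)X$ is the sum of the identity and a skew-adjoint matrix, so its determinant has modulus at least $1$. Hence
$$|\det X(L-z)X|\geq\frac{|\det(L-z)|}{|\det(L+|z|)|}\geq\prod_j\frac{|\lambda_j(L)-z|}{|\lambda_j(L)|+|z|}.$$
If $z$ is an eigenvalue of $M$, the left hand side is $O(\epsilon)$ by \eqref{pencil}. So the spectrum of $M$ lies in the union of $\{0\}$ and of the discs $|z-\lambda_j(L)|\leq C\epsilon^{1/n_0}|\lambda_j(L)|$.
The same holds along the segment from $(L,1)$ to $(a,b)$. By continuity, each eigenvalue stays in its connected component of this union, which proves the first statement.

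The numerical range of $L$ lies in a sector $|\arg z|\leq\vartheta_0<\pi/2$ depending only on $C_0$. Fix $\vartheta\in(\vartheta_0,\pi/2)$, put $\rho=\cos\vartheta$, and for $t\geq1$ let
$$\mathcal O=\{|z|<\rho/t\}\cup\{|z|<\rho,\ |\arg z|<\vartheta\}.$$
If $\|L\|\leq\epsilon$ and $z\notin\mathcal O$, then $|\langle(L-z)u,u\rangle|\geq c\,(\delta(u)^2+|z||u|^2)$, so $X(L-z)X$ has a bounded inverse.
By \eqref{pencil} and $\|X\|^2\leq1/|z|$, we get
$$(L-z)^{-1}=O(1/|z|),\qquad(M-z)^{-1}=(a-zb)^{-1}b=(L-z)^{-1}+O(\epsilon/|z|).$$
On $\partial\mathcal O$ we have $|1-z|^t\leq C\e^{-ct|z|}$, and $\int_{\partial\mathcal O}\e^{-ct|z|}\,|\D z|/|z|\leq C$. Cauchy's formula on $\partial\mathcal O$ gives the second statement.
\end{proof}

\end{document}
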